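# On the Extensional Word Problem for the Combinator S

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that βη-convertibility is decidable for the λ-terms built from the combinator S by application. In particular, I give explicit identities that axiomatise this relation over Sxyz = xz(yz), and use them to reduce it to weak convertibility.

## 1 Introduction

Terms built from S can be compared in two ways. They are *weakly* convertible if the equation Sxyz = xz(yz) proves them equal. They are *extensionally* equal if they become βη-convertible when S is read as λxyz.xz(yz). Since S-terms need not have normal forms, neither relation can be decided by evaluation alone.

Barendregt [1] asked in 1975 whether weak convertibility is decidable. Waldmann [7] proved that normalisation is decidable, and further work is collected in [3]. A recent preprint [8] answers Barendregt's question positively.

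Statman [6] formulates the word problem for a set of combinators in terms of βη-equality, and has solved it for Smullyan's lark [5]. For S, the result of [8] does not settle this problem. The terms

  S(S(SS)S)(SSS)  and  S(SS(SSS))(S(SSS)S)

are distinct weak normal forms, but they are β-convertible. Moreover, such subterms can be created in the course of an infinite reduction.

In this paper, I determine all the identities that extensionality adds (Theorem 4.1) and prove that the extensional word problem for S is decidable (Theorem 4.2). I know of no earlier axiomatisation or decision procedure. The axiomatisation is independent of [8], while the decision procedure calls its algorithm.

Following the rightmost argument through reductions is also an ingredient of [8]. The order on suffixes used below is analogous to Dehornoy's comparison of iterated left subterms under self-distributivity [4].

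## 2 Preliminaries

This section fixes the terminology and describes the shape of products. The Church–Rosser, standardisation and η-postponement theorems [2] are used freely.

### 2.1 Terminology and notation

**Terms.** Terms are built from S and variables by application. The *size* of a term is its number of occurrences of atoms. Weak reduction never decreases it. An *element* is a class of weakly convertible terms. Capital letters denote terms and small letters denote elements.

**Values.** I write 0 for S, [a] for Sa, and ⟨a,b⟩ for Sab. Elements of these forms are *values*, those of the last two forms being *unary* and *binary*. The forms are mutually exclusive and determine their *components*. The component of [a] is also called its *content*. All other elements are *inert*. If x is inert, so is xt.

The *parts* of x are x and the parts of its components. The *tails* of x are x and, if x = ⟨a,b⟩, the tails of b. I write Sʲa for a enclosed in j square brackets.

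**Numerals.** The *numerals* are 0 and n+1 = [n]. The letters j, k, m, n range over them. The values 0, [a] and ⟨n,b⟩ are *light*, and all other elements are *heavy*. The *run* of x consists of x followed, if x = ⟨n,b⟩, by the run of b. Its last member is the *core* of x.

We have 0b = [b] and (n+1)b = ⟨n,b⟩. Induction on n gives

  ⟨n,b⟩t = ⟨tₙ, tₙ₊₁⟩, where t₋₁ = b, t₀ = t, tᵢ₊₁ = tᵢ₋₁tᵢ.  (1)

**Lemma 2.1.** If t is not a numeral, then xt is a value exactly when x is light, and xt is light exactly when x is a numeral.

*Proof.* For light x, use the formulas above. Suppose that ⟨a,b⟩t is a value and a ≠ 0, and argue by induction on the length of head reduction. Both at and (at)(bt) reach values in fewer steps, and bt is not a numeral. So a and at are light, whence a is a numeral. ∎

### 2.2 Suffixes and edges

**Definition 2.1.** An element t is a *suffix* of x, written t ⊑ x, if x = pₙ(⋯(p₁t)) for some n ≥ 0. An element p is a *letter at t in x* if pt ⊑ x.

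**Definition 2.2.** An *edge* is a pair (p,d), with *function* p, *base* d and *top* pd. If p = ⟨a,b⟩, the edge has the *split* bd and three children:

- the *left* child (a,d);
- the *right* child (b,d);
- the *upper* child (ad,bd).

The *descendants* of an edge include the edge itself. Its *chain* consists of the edge and its iterated upper children. A *subdivision* results from repeatedly replacing an edge by its right child followed by its upper child.

These notions also apply to pairs of terms, with components found by head reduction. Standardisation gives the following fact.

(2) If XZ reduces to R, then R = Rₙ(⋯(R₁R₀)), where Z reduces to R₀ and the successive functions in a subdivision of (X,Z) reduce to R₁, …, Rₙ.

Indeed, either the standard reduction has no step at the root, or it passes through the upper child. The same induction gives a second fact.

(3) Every subterm of a reduct of XZ is convertible to a subterm of a reduct of X or Z, or to the top of a descendant of (X,Z).

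**Lemma 2.2.**

1. No equation x = pₙ(⋯(p₁x)) with n ≥ 1 holds. The suffixes of an element are linearly ordered.
2. If d ⊏ t ⊏ pd, then t is the split of an edge reached from (p,d) through right and upper children.
3. Any two letters at t in x have a common tail.
4. If p ⊑ q and they have a common tail, then p is a tail of q. Hence pt ⊑ qt, strictly if p ≠ q.

*Proof.* An equation as in (1) of the lemma gives a term with reducts R and R′, where R is a proper iterated right subterm of R′. Choose R′ of least size. Apply fact (2) all along the right branch of the term. The two resulting subdivisions first differ at some position i, where one edge is an iterated right child of the other.

The function of the larger edge therefore reduces both to Rᵢ and to SA₁(⋯(SAⱼRᵢ)), with j ≥ 1. Subdivision never decreases the total size of the functions, so the latter term is smaller than R′. This contradicts minimality.

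By Church–Rosser and fact (2), any two sequences of edges leading from an atom to x have a common subdivision. This gives linearity and claims 2 and 3. By claim 2, nothing lies strictly between b and [b], or between b and ⟨a,b⟩. Thus every suffix between q and a tail of q is itself a tail, which gives claim 4. ∎

In particular, distinct values with the same last component are incomparable. Intervals such as [z,t) always refer to ⊑.

### 2.3 Standard terms

A *list* is a numeral or a value ⟨n,x⟩ with x a list. For a set Σ, let Σ⁺ be the least set that contains Σ and all ⟨n,k⟩ with n,k ≥ 1, and is closed under x ↦ ⟨n,x⟩ for every n. The members of ∅⁺ are *towers*.

**Definition 2.3.** Let H be the set of heavy elements. The set D of *deep* elements is the least set containing the inert elements, the products xy with x ∈ H⁺ and y ∈ D⁺, and the products xk with x ∈ D.

**Lemma 2.3.** A deep element is heavy. It is inert or equals ⟨a,b⟩ with a ∈ D⁺, b ∈ D and a ⊑ b. If a ∈ D⁺, then ak ∈ H⁺, and ak is light exactly when a has the form ⟨0,c⟩.

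*Proof.* A product of two non-numerals is inert or has two non-numeral components. By induction, every deep element is inert or such a product, and so is heavy.

The last assertion follows by induction on a. We have ⟨0,c⟩k = ⟨k,ck⟩, whereas ⟨m,c⟩k is heavy for m ≥ 1 and c ≠ 0.

For x ∈ H⁺ and y ∈ D⁺, the shape of xy follows from (1). There y₁ ∈ D⁺ and all later yᵢ are deep. If n = 0, then y₁ is deep too. Finally, for deep ⟨a,b⟩, the product ⟨a,b⟩k = (ak)(bk) is of the kind just treated. ∎

Thus every part of a deep element is a numeral or a suffix of it. Its unary parts are numerals, and it has no part ⟨a,0⟩.

**Definition 2.4.** A *primitive* term is WW′K₁⋯Kₙ, where n ≥ 0, W and W′ are towers in normal form, and the Kᵢ are numerals. Its element is also called primitive. The *standard* terms are the atoms, the primitive terms, and the following, for standard A and B:

- SA and SAB;
- AB, if A is inert, or if A is heavy and B is not a numeral.

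The *frame* of a standard term is its uppermost tree of constructors SA and SAB. The leaves of the frame are 0, inert or primitive.

**Theorem 2.1.** Every element has a standard term.

*Proof.* Suppose that x and z have standard terms. I show that xz has one.

First let z be a non-numeral. Only x = ⟨n,b⟩ needs attention. By induction along the run of x, the element z₁ = bz in (1) has a standard term. All zᵢ with i ≥ 2 are heavy, so only z₂ = zz₁ and z₃ = z₁z₂ are in question.

Suppose that z is heavy or unary. Then z₂ is immediate. The product z₃ is inert or equals (jz)z₂. In the latter case its components are among z, z₂, zz₂ and inert products of these. This proves the claim for such z.

For the remaining non-numerals z, the case just proved settles z₂ unless b is a positive numeral. It also settles z₃, given z₂. Since z₂ is needed only for n ≥ 1, the claim follows whenever x is not a tower. This in turn settles z₂ = zz₁, unless z and z₁ are towers. Then z₂ is primitive.

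Now let z = k, and let x = ⟨a,b⟩ be a constructor of the frame, the other cases being immediate. If b ≠ 0, then (ak)(bk) has a non-numeral argument, and induction on the frame applies. If b = 0, then xk = (ak)(k+1).

For k ≥ 1, the construction introduces no parts of the form ⟨c,0⟩. So we can induct first on the nesting depth of such parts, and then on the frame. The case k = 0 follows. ∎

It follows that runs are finite, that no element is a proper part of itself, and that every nested sequence of unary parts is finite.

It is also decidable whether a term is a value. Search for a standard term convertible to it. Only a primitive term XK needs a further test. By Lemma 2.3, it is a value exactly when X is a value with left component of the form ⟨0,c⟩.

### 2.4 Parts of products

An element is *regular* if it is not a numeral and its core is not 0. All other elements are lists. If t is regular, so is xt.

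**Definition 2.5.** Let t be a non-numeral. The *evaluation edges* of xt are generated from the *first* edge (x,t) as follows: an edge (⟨n,c⟩,u) yields the edges (uᵢ₋₁,uᵢ), 0 ≤ i ≤ n, of formula (1). Their tops are the *new* elements of xt.

A new element is always considered together with the edge that produced it.

**Lemma 2.4.**

1. The new elements are suffixes of xt. For an evaluation edge (c,u), either u = t and c is in the run of x, or u is the top of a non-first evaluation edge whose base has c in its run.
2. Every part of xt is new, a part of t, or a part of the content of the core of x. A new binary value is ⟨c,t⟩ with [c] the core of x, or is ⟨a,b⟩ with a ⊏ b.
3. If t is regular, the only possible new unary value is [t]. If the core of t is not a numeral, the only possible new light value is jt, where j is the core of x.
4. If a ∈ D⁺ and t is any list, every part of at is a numeral or a suffix of at.

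*Proof.* Claims 1 and 2 follow from (1) by induction on the generation of evaluation edges. A new element is light only if the function producing it is a numeral. By the same induction, a numeral function at a base other than t must be the core of t. This gives claim 3.

Claim 4 is clear for deep a. For a = ⟨n,c⟩, use induction for ct and apply claim 2 to the later products in (1). ∎

**Lemma 2.5.** No element is a proper part of one of its suffixes.

*Proof.* Suppose that b is a proper part of s ⊑ b. Then s ⊏ b, and b is not a numeral. I claim, for every such s:

(4) If d ⊏ s ⊑ pd, where d is a non-numeral or p is deep or non-binary, then b is a part of p or d.

Let d be regular. By Lemma 2.4 and induction on descendants, every unary part that occurs is a part of p or d, or has an earlier base as content. Hence every part of the top of a descendant is a suffix of that top, or a part of p or d. Since s is such a top, (4) follows.

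Let d be irregular. Induct on the nesting depth in p of parts ⟨a,k⟩ with k ≥ 1, and then on the frame of p. The non-binary case is immediate. Passing to a tail, we may assume that p = ⟨a,c⟩ and w = cd ⊏ s.

Claim (4) holds for (ad,w), since either w is regular, or c is a positive numeral and the nesting depth has decreased. So b is a part of w or ad. By Lemma 2.4, it remains to consider the cases where b is a part of w or a suffix of ad.

- If p is not deep, apply the induction hypothesis to (c,d), with w in place of s, or to (a,d), respectively.
- If p is deep, so is w, and the first case gives b ⊑ w. In the second, a and c share a tail, so b ⊑ ad ⊑ w. Both contradict w ⊏ b.

Now take a smallest standard term with suffix b. Apply (4) to the application on its right branch whose edge contains s. Then b is a part of a proper subterm. It is therefore a node of that subterm's frame or a suffix of a deep leaf. This contradicts minimality. ∎

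## 3 Canonical terms

### 3.1 Twins

**Definition 3.1.** Being *twins*, written ∼, is the least symmetric relation that satisfies the following clauses.

(T₀) If b = ⟨[a],0⟩ and y = ⟨⟨0,[a]⟩,0⟩, then

  ⟨⟨1,b⟩, y⟩ ∼ ⟨⟨b,y⟩, ⟨[⟨0,a⟩],0⟩⟩.

(T₁) If y = ⟨c,b⟩ or y ∼ ⟨c,b⟩, then

  ⟨⟨1,b⟩, y⟩ ∼ ⟨⟨b,y⟩, ⟨⟨0,c⟩,b⟩⟩.

(Tₘ) For m ≥ 2,

  ⟨⟨m,b⟩, ⟨Sᵐ⁻¹a, b⟩⟩ ∼ ⟨⟨Sᵐ⁻²⟨0,[a]⟩, b⟩, ⟨Sᵐ⁻¹⟨0,a⟩, b⟩⟩.

The right-hand sides are *forbidden*, except that in (T₁) with b = 0 the left-hand side is forbidden instead. A term is *canonical* if no subterm of a reduct of it represents a forbidden value.

Call p *essential* if it is binary with left component other than 0. Let E(x) be the set of essential p such that [p] is a part of x. Let U(x) be the union of the sets E(t) for t ⊑ x.

**Lemma 3.1.**

1. If x ∼ x′, then xz = x′z for all z, E(x) = E(x′), and U(x) = U(x′). In particular, twins are β-convertible.
2. Both components of a twin are binary. Exactly one of two twins is forbidden, and it determines the other.
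3. If ⟨p,t⟩ is forbidden, then p is essential and t = ⟨c,b⟩ for a proper part b of p. Moreover, p is not a part of a proper suffix of t, and p ∉ U(t) unless b = 0.

*Proof.* With z₋₁ = b and z₀ = z, we have

  ⟨Sʲa,b⟩z = (azⱼ)zⱼ₊₁,  ⟨Sʲ⟨0,a⟩,b⟩z = zⱼ₊₂((azⱼ)zⱼ₊₁).

Let y be the right component of the left-hand side of (Tₘ), m ≥ 1, and put w = yz. Both sides, applied to z, give (zₘw)(zₘ₊₁w).

For (T₀), put r = [z]. Then bz = (ar)(zr) and yz = (zr)(bz), while ⟨[⟨0,a⟩],0⟩z = (z(bz))(yz). So the two sides again agree.

The assertions about E and U follow by induction on the definition, since unary values and values ⟨0,a⟩ are not essential.

For claim 2, compare the displayed forms. The twin that was not declared forbidden has a light left component. The only forbidden values with light left component are ⟨⟨1,0⟩,⟨c,0⟩⟩ and ⟨⟨k,⟨c,k⟩⟩,⟨⟨0,c⟩,k⟩⟩ with k ≥ 1, and it has neither form.

The first sentence of claim 3 is read off from the definition. Every proper suffix of t is a suffix of b, so Lemma 2.5 shows that p is not a part of one. Finally, every right-hand side satisfies E(t) ⊆ E(p), and p ∉ E(p). ∎

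### 3.2 Cancellation

Fix a variable ξ. A *code* is a ξ-free element with no forbidden part. An element is *generated* if it has ξ as a suffix. Tails of generated elements are generated, so a generated element shares no tail with a ξ-free one.

**Definition 3.2.** An edge (p,d) is *proper* if:

1. d is generated, and p is generated or ξ-free;
2. every proper part of p or d is a code or generated;
3. in every generated part ⟨a,b⟩ of p or d, either a is a code or a ⊏ b;
4. the last component of every generated light part of p is a proper suffix of d.

By Lemma 2.4, descendants of proper edges are proper. Evaluation edges are descendants of the first edge.

The following notions are relative to a generated element z.

- An edge *covers* (p,t) if it is proper, has top pt, and has its base in [z,t).
- The edge (p,t) is *sealed* if no edge with base in [z,t) has its top in (t,pt].
- An element is *blocked at p* if it is not the top of an edge with base in [z,p).

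A sealed edge (p,t) has no cover, and its top is blocked at every suffix of t.

**Lemma 3.2.** If p is ξ-free, then (p,t) is sealed. If p ⊑ t, every edge with base in [z,t) and top in (t,pt] has a descendant with top t and base in [z,p). In that case (p,t) is sealed whenever t is blocked at p, and in particular whenever p ⊑ z.

*Proof.* Such an edge has a descendant (⟨f,y⟩,s) with split t. The generated element fs shares a tail with p, so p is not ξ-free. If p ⊑ s, Lemma 2.2 gives pt ⊏ (fs)t ⊑ pt, which is absurd. Hence (y,s) is as required. ∎

Start from a proper edge with base z and pass to its upper child. Then pass repeatedly to an upper child, or to a left or right child whose function is new in the product last formed. The edges so reached are *fresh*.

Each fresh edge has the form (e,ys), where its *parent* (⟨f,y⟩,s) is fresh or the starting edge, and e is a new part of fs. I call s its *previous base*.

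**Lemma 3.3.** Let (⟨f,y⟩,s) be fresh, with previous base r.

1. We have r ⊑ y. Either f is a code, y = r and (r,s) is sealed, or f ⊏ y and y is blocked at f.
2. If f is light and generated, then f ⊑ z, or f = jz is an earlier base, or f = jr is new. In the last case s is blocked at r.
3. Every non-first evaluation edge (c,u) of fs is sealed, and u is blocked at c if c is generated. This also holds for the starting edge.

*Proof.* Use induction along the path from the starting edge. The right component of a fresh function is not a numeral. So a light base is z or the next base jz.

A code occurs as f, or a new light value jr arises, only when the left component applied at r is a code. Then r = z or the first alternative of claim 1 holds at r. Either way, s is blocked at r. Any other light f is r or the content of a unary core. Claim 2 follows from Lemma 2.4 and the induction hypothesis.

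If f is generated and ⟨f,y⟩ comes from (1), then y is the top of a sealed edge with base f. If it comes from ([f],y), then y is blocked at f by claims 2 and 3 for the parent. This proves claim 1.

For claim 3, suppose first that u = s. Then c is a code or a suffix of the last component of f, and claim 2 applies. Otherwise u is the top of an earlier evaluation edge, which is sealed and whose base has c as a suffix. Apply Lemma 3.2. ∎

**Theorem 3.1 (Cancellation).** If two proper edges have the same base and the same top, their functions are equal or are ξ-free twins.

*Proof.* Regard edges as pairs of terms. Suppose that the tops of two proper edges have a common reduct R. In the notation of fact (2), let ℓ be the total size of the Rᵢ above the lower of the two bases. I prove two claims, for all z, by induction on (size of R, ℓ).

(A) If the bases are equal, the functions are ξ-free twins or have a common reduct of size at most ℓ.

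(B) A fresh edge lies on the chain of any edge covering it, unless the covering function is ξ-free and the fresh function has the form xz. The two matching functions have a common reduct of size at most ℓ.

Steps 1 to 5 concern only equations with common reducts smaller than R. Each further equation used there is joined by a right subterm of a reduct already obtained, or by a reduct that (A) or (B) supplies. So the induction hypothesis is available throughout these steps.

*Step 1. If (⟨[r],y⟩,s) is fresh and r ⊐ z, then (y,s) has no cover.*

By Lemma 3.3, r is the previous base, and y is new and blocked at [r]. By (B), a cover gives y = hw with w ∈ [z,s). Thus [r] ⊑ w ⊑ s, so 0 is a letter at r in s. But there is also a generated letter at r in s, a contradiction.

*Step 2. Following a chain.*

Let (q,d) be fresh, with parent (⟨f,y⟩,s). Suppose that q = uᵢ₊₁ for an evaluation edge (g,u) of fs, where g = ⟨n,c⟩, 0 ≤ i ≤ n and uᵢ ⊐ z. Suppose also that (q,d) lies on the chain of (q′,z), where q′ is a code.

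The right children along this chain, with a left child at the last step, lead from z to q. By sealedness and downward induction on j, every uⱼ ⊐ z with 0 ≤ j ≤ i is a base on the chain.

Suppose that the sequence uses a right child (e,uⱼ) at such a base. Then e is generated and shares a tail with uⱼ₋₁. Since uⱼ is blocked at uⱼ₋₁, Lemma 3.3 gives uⱼ₋₁ ⊑ e. Also euⱼ ⊑ uⱼ₋₁uⱼ. Hence e = uⱼ₋₁.

Consequently uᵢ is the base preceding d. By (A), the function there has left component uᵢ₋₁. At each earlier uⱼ ⊐ z, the function has right component uⱼ₋₁.

*Step 3. In Step 2, if u ⊐ z, then u = s, i = 0 and c is a code.*

Let w be the base preceding u on the chain. The function at u is hw, where h is the light left component at w. Its right component has w as a suffix.

If c is a code, then u = s, and i = 0 because that right component is generated. Suppose therefore that c is generated.

First let u ⊐ s. Then u is the top of a sealed edge (t,u′), where g ⊑ u′ and t is a code or a suffix of u′. So u′ is a base on the chain, and c ⊏ g ⊑ u′ ⊑ w. By Step 2, c is a component of hw. This forces i = 0 and h = [c].

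Since [c] and g are incomparable, Lemma 3.3 shows that c is the base preceding w. Thus w = u′. The right component at w has [c] as a suffix, and so do all its tails. It shares a tail with t, so [c] ⊑ u′. This contradicts g ⊑ u′.

Now let u = s. Then g ⊑ f ⊏ y, and y is blocked at f.

- Suppose that i = 0. By (A), hw = ⟨c,y⟩. If h is binary, formula (1) makes y the top of an edge with base c ⊒ z. If h = [c], then w = y and, as above, c is the base preceding w. Both contradict blockedness.
- Suppose that i ≥ 1. The right child at uᵢ is fresh and is covered by (y,s). By (B), it lies on the chain of (y,s). But y shares a tail with c, so g is a proper tail of y. The split of (y,s) is therefore at least gs ⊐ uᵢ, a contradiction.

*Step 4. Let (⟨p,q⟩,d) be fresh, with parent (⟨f,y⟩,s). Suppose that a proper edge (⟨p′,q′⟩,d′), with d′ ∈ [z,d), has the same upper child. Then d′ = s = z, the elements p′ and q′ are codes, and ⟨p,q⟩ is produced as ⟨m,b⟩z, with m ≥ 1 and b a code.*

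Both (p,d) and (q,d) are covered. So p is neither a code nor a suffix of z.

If q is not new, then q = s and, by Lemma 3.3, f = [p] with p ⊐ z. Lemma 3.2 then gives a cover of (y,s), contrary to Step 1. Thus (q,d) is fresh.

The elements p′ and q′ share a tail, since p′d′ and q′d′ both have the suffix d ⊐ d′. If they are generated, then p′ is a proper tail of q′. The split of (q′,d′) is then at least p′d′ ⊐ d, contrary to (B). So both are codes. All letters in d at points of (z,d) are generated, whence d′ = z.

Write q = uᵢ₊₁ as in Step 2. Suppose that u = s and i = 0. Since p is not a suffix of z, we have p = s ⊐ z. Moreover, c is generated: otherwise f would be a code, and (s,d) would be sealed by Lemmas 3.3 and 3.2.

In every case, then, q is blocked at uᵢ ⊐ z. By (B), the edge (q,d) lies on the chain of (q′,z). Step 3 leaves only u = s = z and i ≥ 1. As p is not a suffix of z, we have p = uᵢ. Finally, c shares a tail with q′ and so is a code. Take m = i and b = c.

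*Step 5. Let b, y and q′ be codes, and put z₋₁ = b and z₀ = z. If (zₘ₊₁,yz), with m ≥ 1, lies on the chain of (q′,z), then one of the following holds.*

- *(α) q′ = ⟨Sᵐ⁻¹⟨0,a⟩,b⟩, and y equals or is a twin of ⟨Sᵐ⁻¹a,b⟩.*
- *(β) m = 1, q′ = ⟨[⟨0,a⟩],0⟩, b = ⟨[a],0⟩ and y = ⟨⟨0,[a]⟩,0⟩.*

Suppose that z₁ is the second base on the chain. By (A), the right component of q′ is b. By Step 2, the functions at z₁, …, zₘ₋₁ have their previous bases as right components, and so come from unary values. The function at zₘ has its previous base as left component, and so comes from some ⟨0,a⟩.

This gives the form of q′ in (α). The term for the next base is a reduct of the term for ⟨Sᵐ⁻¹a,b⟩z, so (A) gives the assertion about y.

Otherwise z₁ is preceded by a base w ⊐ z. By Step 2, m = 1 and the function at z₁ is ⟨z,w⟩. So the left component at w is r = [z]. It can arise in three ways.

1. *It is new.* Then q′ = ⟨⟨1,0⟩,y′⟩ for some y′, and (z[z],y′z) is covered by (b,z). Apply (B). Nothing lies between z and [z], so the case just proved applies with 0 in place of b. It gives y′ = ⟨c,0⟩. Then q′ is forbidden, a contradiction.
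2. *It is the content of the preceding left component [r].* Let t be the base preceding w. Then z₁ = tw, so (t,w) is covered by (b,z). Lemma 3.2 gives a cover of the right child at t, contrary to Step 1.
3. *It is the previous base.* The function at w is then some ⟨r,ar⟩, and (ar,w) is covered by (b,z). By (B) and Step 3, a is a code. Hence q′ = ⟨[⟨0,a⟩],0⟩. The terms on the chain for z₁ and yz are reducts of those for ⟨[a],0⟩z and ⟨⟨0,[a]⟩,0⟩z. So (A) gives (β).

*Step 6. Proof of (B).*

By fact (2), the two chains have a common base. At the first one, their functions agree by (A), as ℓ has decreased. If this is the base of the fresh edge, we are done.

Otherwise the preceding edges have different bases and the same upper child. If the higher one lies on the covering chain, apply Step 4 relative to the first base of that chain. It makes a fresh function ξ-free, which is impossible. If the higher one lies on the other chain, Step 4 gives the stated exception.

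*Step 7. Proof of (A).*

Let the edges be (x,z) and (x′,z). If they are not subdivided in fact (2), the claim is immediate. If their splits agree, apply induction to the right children, the upper children and then the left children. Two codes cannot be twins, so this gives common reducts of the components. Their total size is at most ℓ − 1, as required.

If the splits differ, take the first common base after z and apply Step 4 to the preceding edges. Up to symmetry, x = ⟨⟨m,b⟩,y⟩ and x′ = ⟨p′,q′⟩, where

  p′z = zₘ(yz)  and  q′z = zₘ₊₁(yz).

By (B), Step 5 applies to q′.

Let m ≥ 2. A twin has no unary component, so y = ⟨Sᵐ⁻¹a,b⟩. Applying (B) and Step 5 to p′ gives p′ = ⟨Sᵐ⁻²⟨0,[a]⟩,b⟩. This is (Tₘ).

Let m = 1. By (A), either p′ = ⟨b,y⟩, which gives (T₁) or (T₀), or ⟨b,y⟩ is forbidden. I exclude the latter. It would make the right component of y a proper part of b, so y ≠ ⟨a,b⟩. In case (β), the value ⟨b,y⟩ has none of the forbidden forms.

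There remains y ∼ ⟨a,b⟩. Comparing forms, a twin that is the right component of a forbidden value must be ⟨⟨0,⟨c,0⟩⟩,⟨⟨0,c⟩,0⟩⟩. Then b = ⟨c,0⟩, which cannot have ⟨⟨0,c⟩,0⟩ as a proper part. ∎

**Theorem 3.2 (Uniqueness).** Canonical terms that are βη-convertible are weakly convertible.

*Proof.* No β-reduct of an S-term contains an η-redex. Indeed, each abstraction descends from a binder of S, and its body is an abstraction or contains the bound variable at least twice. So βη-convertible terms M and N have a common β-reduct R. Use induction on the size of R. The case of a variable is clear.

If R = R₁R₂, standardisation gives weak reducts M₁M₂ and N₁N₂ such that Mᵢ and Nᵢ β-reduce to Rᵢ. These four terms are canonical, and the induction hypothesis applies.

If R is an abstraction, then Mξ and Nξ reduce to its body, for a variable ξ not in M or N. Both edges (M,ξ) and (N,ξ) are proper. In a descendant ([p],t), the element p is therefore ξ-free or a proper suffix of t. By Lemma 3.1, ⟨p,t⟩ is not forbidden.

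The chain of an edge with binary top ends in an edge with unary function. So fact (3) shows that Mξ and Nξ are canonical. By induction they are weakly convertible. Two codes cannot be twins, so Theorem 3.1 finishes the proof. ∎

### 3.3 Existence

An edge is *safe* if it has no descendant ([p],t) with ⟨p,t⟩ forbidden. By fact (3), XZ is canonical if X and Z are canonical and (X,Z) is safe.

An element is *long* if it is regular and not of the form ⟨c,0⟩. If t is long, so is xt. An edge (x,d) is *tame* if each p ∈ E(x) belongs to U(d) or is a proper suffix of d.

**Lemma 3.4.** The edge (x,z) is safe in each of these cases:

1. it is tame and z is long;
2. x and z are lists;
3. x is deep.

*Proof.* In case 1, all descendants are tame by Lemma 2.4, and Lemma 3.1 applies.

In case 2, an upper child has the form (nd,cd). It is tame, and its function is a list or [d]. Its base is long or again a list. Use case 1, Lemma 3.1 and induction on descendants.

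In case 3, the unary functions at base z are numerals. So it suffices to consider upper children of edges (⟨a,b⟩,z) with ⟨a,b⟩ ∈ D⁺. If z is regular, case 1 applies. Let z be a list. If a is a numeral, then either b is a numeral and case 2 applies, or bz is long and case 1 applies.

Otherwise b and w = bz are deep. As in case 1, a descendant ([p],t) with forbidden top must have p ∈ E(az). Write t = ⟨c,b′⟩. Either w ⊑ b′, or t = w and b′ is deep. By Lemma 2.4, b′ ⊑ az. Thus az and bz share a suffix above z.

Since a ⊑ b, it follows that a is a tail of b. Then az is deep and E(az) is empty, a contradiction. ∎

**Definition 3.3.** Let 𝒩 be the least set that contains the atoms and is closed under components and under the products xz for which:

- x = 0, or x = [p] and ⟨p,z⟩ is not forbidden; or
- x is inert or primitive; or
- x and z are lists; or
- z is long and E(x) ⊆ U(z).

Every member of 𝒩 has a canonical term, and all primitive elements belong to 𝒩.

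Let ≈ be the congruence generated by ∼. If x ≈ x* and x* ∈ 𝒩, call x* the *canonical form* of x. It is unique by Theorem 3.2.

**Theorem 3.3 (Existence).** Every element has a canonical form.

*Proof.* Write x ◁ y if x* and y* exist, U(x*) ⊆ U(y*), and either y* is long, or y* has core 0 and x* ⊏ y*. This relation is transitive. If y* exists and is not a numeral, then y ◁ py in each of the following cases.

- *p is primitive, or is inert and has a canonical form.* This is immediate from Definition 3.3.
- *p = 0, or p = [c] where c has a canonical form.* If ⟨c*,y*⟩ is forbidden, take its twin. Inspection of Definition 3.1 shows that the twin belongs to 𝒩 and is long. It has the same set U.
- *p ◁ y.* Here one of the last two clauses of Definition 3.3 applies.

I claim that z ◁ xz whenever x,z ∈ 𝒩 and z is not a numeral. Use induction on the frame of x. Only a binary constructor needs attention.

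Form a tree of descendants of (x,z). Classify the functions below the root by their origin:

- an *old* function is a proper node of the frame of x;
- a *passed* function is an earlier base, or a part of z that is a suffix of z;
- a *new* function is a new element of a product formed on passing to an upper child.

Give children only to the root and to edges whose function is new, binary and not primitive. A light base other than z is a numeral applied to the previous base. So the run and the core content of an old or passed function are again old or passed. By Lemma 2.4, the classification is exhaustive.

*The tree is finite.* By the proof of Theorem 2.1, the new parts of a product form a finite tree above inert elements and products of two towers. An infinite path would therefore pass to infinitely many upper children, from edges (⟨fᵢ,yᵢ⟩,dᵢ) with fᵢ light.

Below the root, yᵢ is not a numeral, so the dᵢ are eventually heavy. From then on, fᵢ₊₁ is a part of the content of the core of fᵢ, or equals jdᵢ. In the second case, the next product has no new part with a light left component, and the path ends. The first case cannot hold forever, since nested sequences of unary parts are finite.

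*The claim holds along the tree.* I show that d ◁ ed for each edge (e,d) by induction on its subtree. The hypotheses carried down are that p ◁ d for the passed functions p, and that the new elements formed so far have canonical forms. At the leaves, use the three cases above or, for old functions, the outer induction hypothesis.

At an edge (⟨f,y⟩,d), the right child gives d ◁ yd. Moreover, u ◁ cu for every evaluation edge (c,u) of fd. For u = d, the edge lies in the subtree of the left child, or c is old or passed. For u ≠ d, induction on evaluation edges gives some u′ ◁ u with c in its run. Then c ◁ u, and the third case above applies.

Thus the upper child satisfies the hypotheses, and d ◁ yd ◁ (fd)(yd). This proves the claim.

The theorem follows by induction on standard terms. Constructors and inert functions were treated above, a constructor with a numeral argument is never forbidden, and primitive terms represent members of 𝒩. The claim treats the remaining products. ∎

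## 4 A decision procedure

**Theorem 4.1 (Axiomatisation).** Two S-terms, with or without variables, are βη-convertible exactly when their equality follows from Sxyz = xz(yz) and the identities (T₀), (T₁), (T₂), …, where (T₁) is taken with y = ⟨c,b⟩.

*Proof.* These identities generate ≈, since the other instances of (T₁) follow by congruence. They are sound by Lemma 3.1. Conversely, βη-convertible terms have canonical forms by Theorem 3.3, and these coincide by Theorem 3.2. ∎

I now use the main theorem of [8]: *there is an algorithm that decides whether two closed S-terms are weakly convertible.*

**Theorem 4.2 (Decidability).** It is decidable whether two closed S-terms are βη-convertible, or equivalently β-convertible.

*Proof.* The equivalence was shown in the proof of Theorem 3.2.

For closed p,t ∈ 𝒩, we can decide whether ⟨p,t⟩ is forbidden. Matching the forms in Definition 3.1 needs only value tests and weak equality, except for the condition y ∼ ⟨c,b⟩ in (T₁).

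Here y is not forbidden, so the condition says that ⟨c,b⟩ is forbidden and has y as its twin. Test this recursively. The recursion descends through the tails of t. It stops at the latest when t is deep, for then c ⊏ b and Lemma 3.1 applies.

The other conditions in Definition 3.3 are recursively enumerable. In particular, E(x) is a finite set read off from a frame, and membership in U(z) has a finite witness. So the closed terms representing members of 𝒩 are recursively enumerable.

Given M and N, search for such terms M* and N*, with derivations of M ≈ M* and N ≈ N*. The search ends by Theorem 3.3. By Theorem 3.2, M and N are βη-convertible exactly when M* and N* are weakly convertible. Apply the algorithm of [8]. ∎

**Example 4.1.** The two terms in the introduction are the instance b = c = 0 of (T₁):

  ⟨⟨1,0⟩,⟨0,0⟩⟩ ∼ ⟨⟨0,⟨0,0⟩⟩,⟨⟨0,0⟩,0⟩⟩.

Applied to ξ, both reduce to SξW(ξ(Sξ)W), where W = Sξ(Sξ). The second is the canonical form of the first.

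**Example 4.2.** Replacing the forbidden subterms of the input is not enough. The normal forms of x = ⟨0,[⟨1,0⟩]⟩ and z = ⟨0,0⟩ are canonical, but

  xz = ⟨z, ⟨⟨1,0⟩,⟨0,0⟩⟩⟩

has a forbidden component. The construction in Theorem 3.3 exposes it at the right child of (x,z) and replaces it by its twin.

## 5 Discussion

Extensionality adds only the identities of Definition 3.1 to the weak theory of S. Although an S-term may generate infinitely many values, finitely many reductions and replacements remove every obstruction to comparing it weakly.

The procedure uses unbounded search, and I have not obtained a complexity bound. The axiomatisation covers terms with variables. Theorem 4.2 is stated for closed terms because it depends on the algorithm of [8].
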